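# Energy sharing collisions of N multicomponent solitons: a common collision law and sharp switching limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** We obtain the collision law for any number of bright solitons, of any ranks, in every focusing Fordy–Kulish nonlinear Schrödinger system. Each pair collision acts on the polarizations as a product of commuting Manakov collisions. This gives an explicit and attained limit for the change of polarization in an N-soliton collision. We deduce exact ranges for the four known types of energy sharing collision, including saturation of the type-II gain.

## 1. Introduction

A scalar soliton leaves a collision with only a shift of position and phase. A multicomponent soliton can also redistribute its energy among its components [2, 3]. Kanna, Sakkaravarthi and Vijayajayanthi [1] described four types of such energy sharing collisions between two solitons, building on [3–5]. Types I and II occur in the incoherently coupled nonlinear Schrödinger (ICNLS) system

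$$iq_z+q_{tt}+2\Big(\sum_{i=1}^m\sigma_i|q_i|^2\Big)q=0,\qquad \sigma_i=\pm1, \tag{1}$$

in the Manakov case (all $\sigma_i=1$) and the mixed case, respectively. Types III and IV occur in the coherently coupled ($m$-CCNLS) system, which after scaling reads

$$iq_z+q_{tt}+2(q^\dagger q)q-(q^Tq)q^*=0. \tag{2}$$

The Manakov system and (2) belong to the family of Fordy and Kulish [6]. Let $\mathfrak g$ be a complex simple Lie algebra, with a Hermitian conjugation $\dagger$ for which $\langle x,y\rangle=\operatorname{tr}(\operatorname{ad}x^\dagger\operatorname{ad}y)$ is positive definite. Let $J=J^\dagger$ be such that $\operatorname{ad}J$ has eigenvalues $-1,0,1$, with eigenspaces $V^\dagger,\mathfrak k,V$. The system is

$$iq_z+q_{tt}+[[q,q^\dagger],q]=0,\qquad q(t,z)\in V. \tag{3}$$

The family consists of the rectangular, symmetric and antisymmetric matrix equations $iq_z+q_{tt}+2qq^\dagger q=0$, system (2) with $m\ge3$, and two exceptional systems with 16 and 27 components.

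Let $G$ be the adjoint group, $G_0$ the connected subgroup with Lie algebra $\mathfrak k$, and $K$ the unitary part of $G_0$. We use the following standard facts [7].

* Every nonzero $\alpha\in V$ is a sum $\sum_{i=1}^r a_ie_i$, where $a_i>0$ and the $(e_i,[e_i,e_i^\dagger],e_i^\dagger)$ are mutually commuting $\mathfrak{sl}_2$-triples. This also holds for semisimple $\mathfrak g$. The largest possible $r$ is the *rank* of $\alpha$, and $G_0$ preserves it.
* The element $h(\alpha)=\sum_i[e_i,e_i^\dagger]$ depends only on $\alpha$. We call it the *polarization*. The polarizations of rank $r$ form one $K$-orbit $\mathcal M_r$.

The bright soliton with wave number $k=k_R+ik_I$, $k_R>0$, is (Appendix A)

$$s(k,\alpha)=k_Re^{i\eta_I}\sum_i\operatorname{sech}(\eta_R+\ln a_i)\,e_i,\qquad \eta=k(t+ikz). \tag{4}$$

For the Manakov system, $N$-soliton collisions are known to factorize into pair collisions [8–10], and radiation was recently included for two components [11]. Soljačić *et al.* [12] reduced pair collisions of $m$-component intensity-coupled solitons to two components. Matrix solitons of higher rank were studied in [13–15]. For system (2), the question of factorization was raised in [16], and the $N$-soliton collisions analysed in [17] give only position and phase shifts. To our knowledge, these works contain neither a law for all systems (3) and all ranks nor the exact amount of switching that $N$ solitons can produce.

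The objective of this paper is to supply both. Our construction uses the known dressing by simple factors [18, 19] and the permutability argument of [10]. The main new results are the reduction to Manakov collisions in Sec. 2 and the switching limit in Sec. 3. The mixed-ICNLS and $m$-CCNLS systems are treated in Secs. 4 and 5, and Sec. 6 concludes.

## 2. Soliton collisions in the Fordy–Kulish systems: reduction to type-I collisions

### 2.1 N-soliton solution and its collision dynamics

Fix wave numbers with $k_{jR}>0$ and $k_{1I}>\dots>k_{NI}$, and put

$$b_l(\lambda)=\frac{\lambda+k_l^*}{\lambda-k_l},\qquad c_{jl}=b_l(k_j),\qquad\text{so that } |c_{jl}|>1.$$

We write $c^h=\exp(\ln c\,\operatorname{ad}h)$. For a polarization $h$, the eigenvalues of $\operatorname{ad}h$ on $V$ lie in $\{0,1,2\}$ (Appendix A), so $c^h$ multiplies the three eigenspaces by $1,c,c^2$.

**Theorem 1.** *Let $\alpha_1^-,\dots,\alpha_N^-\in V$ be nonzero, of ranks $r_1,\dots,r_N$.*

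*(i) System (3) has a smooth solution on the whole plane such that, for some $\varepsilon>0$,*

$$\sup_t\Big|q-\sum_js(k_j,\alpha_j^\pm)\Big|=O(e^{-\varepsilon|z|}),\qquad z\to\pm\infty .$$

*The $\alpha_j^+$ are found by reversing the order $1,\dots,N$ through exchanges of neighbours, each pair once, in any sequence. The exchange of $j<l$ is*

$$\alpha_l'=c_{lj}^{\,h(\alpha_j)}\alpha_l,\qquad \alpha_j'=c_{jl}^{-h(\alpha_l')}\alpha_j. \tag{5}$$

*(ii) For each $j$ there are $\hat h_l\in\mathcal M_{r_l}$, with $\hat h_l=h(\alpha_l^-)$ for $l<j$, such that*

$$\alpha_j^+=c_{jN}^{-\hat h_N}\cdots c_{j,j+1}^{-\hat h_{j+1}}\;c_{j1}^{\hat h_1}\cdots c_{j,j-1}^{\hat h_{j-1}}\,\alpha_j^-. \tag{6}$$

*(iii) For fixed $\alpha_j^-$, every choice of the $\hat h_l\in\mathcal M_{r_l}$ arises from some incoming solitons of the given ranks.*

In the Manakov system $h(\alpha)$ acts as $1+pp^\dagger$, with $p=\alpha/|\alpha|$. Then (5) gives the type-I rule

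$$p_l'\propto\big[1+(c_{lj}-1)p_jp_j^\dagger\big]p_l,\qquad p_j'\propto\big[1+(c_{jl}^{-1}-1)p_l'p_l'^\dagger\big]p_j. \tag{7}$$

A soliton with $h=2J$ multiplies the other parameters by scalars, so it only shifts their positions and phases. We call it *transparent*. Such solitons are those of maximal rank in the systems of tube type [7]: square matrices, symmetric matrices, antisymmetric matrices of even order, system (2), and the 27-component system.

### 2.2 Asymptotic analysis of the N-soliton solution

We prove Theorem 1 with the notation and results of the two appendices. Take nonzero $\alpha_1,\dots,\alpha_N\in V$. For subsets $I\subset\{1,\dots,N\}$ and $l\notin I$, define

$$\Gamma_\emptyset=1,\qquad \alpha_l^I=\Gamma_I(k_l)\alpha_l,\qquad \Gamma_{I\cup\{l\}}(\lambda)=b_l(\lambda)^{-h(\alpha_l^I)}\,\Gamma_I(\lambda).$$

By (A2), $\Gamma_I\prod_{l\in I}b_l^J$ is the product (B1) built from the points $J-h(\alpha_l)$, $l\in I$. Hence $\Gamma_I$ does not depend on the order in which $I$ is assembled, and

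$$\alpha_j^{I\cup\{l\}}=c_{jl}^{-h(\alpha_l^I)}\alpha_j^I. \tag{8}$$

Let $q$ be the solution (B1) with $X_j=H[\alpha_je^{\eta_j}\prod_{l\ne j}c_{jl}^{-1}]$. Let $|z|$ be large, and let $2k_{jI}z$ be the soliton centre nearest to $t$. Denote by $I$ the set of solitons whose centres lie to the left of this one.

For $l\neq j$ we have $|\eta_{lR}|\ge\varepsilon|z|$. By (A1), $X_l$ is within $O(e^{-\varepsilon|z|})$ of $J-h(\alpha_l)$ if $l\in I$, and of $J$ otherwise. Since $q$ is a smooth function of $(X_1,\dots,X_N)$ on a compact manifold, we may replace these $X_l$ by their limits with an error of the same order.

Now add soliton $j$ last in (B1). The preceding factors multiply to $\Gamma_I\prod_{l\ne j}b_l^J$ and contribute nothing to $q$. By (A2) the last factor has $H_j=H[\alpha_j^Ie^{\eta_j}]$. Thus $q=s(k_j,\alpha_j^I)+O(e^{-\varepsilon|z|})$, and the other one-soliton terms are equally small in this region. This proves the asymptotic formula, with

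$$\alpha_j^-=\alpha_j^{\{1,\dots,j-1\}},\qquad \alpha_j^+=\alpha_j^{\{j+1,\dots,N\}}.$$

The relation between the $\alpha_j$ and the $\alpha_j^-$ is triangular and invertible, so the incoming data are arbitrary.

In any ordering of the solitons, give soliton $j$ the parameter $\alpha_j^I$, where $I$ is the set on its left. By (8), exchanging two neighbours is exactly (5). This proves (i).

For (ii), expand $\alpha_j^+=\Gamma_{\{j+1,\dots,N\}}(k_j)\,\Gamma_{\{1,\dots,j-1\}}(k_j)^{-1}\alpha_j^-$. This gives (6), with $\hat h_l=h(\alpha_l^{\{j+1,\dots,l-1\}})$ for $l>j$. Choosing $\alpha_1,\alpha_2,\dots$ in turn, we can prescribe every $\hat h_l$ and also $\alpha_j^-$, which proves (iii). ∎

### 2.3 Reduction of a collision to Manakov collisions

Consider mutually commuting subalgebras $\mathfrak{sl}_2\subset\mathfrak k$, labelled by $a$. Let each have a Hermitian basis $\boldsymbol\tau^a=(\tau_1^a,\tau_2^a,\tau_3^a)$ obeying the Pauli commutation relations. Two polarizations are in *joint form* if

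$$h=J+Z+\tfrac12\sum_a\mathbf n_a\cdot\boldsymbol\tau^a,\qquad h'=J+Z'+\tfrac12\sum_a\mathbf n_a'\cdot\boldsymbol\tau^a. \tag{9}$$

Here $\mathbf n_a,\mathbf n_a'$ are real unit vectors, and $Z,Z'$ are Hermitian and commute with each other and with all $\boldsymbol\tau^a$. Let $p_a,p_a'\in\mathbb C^2$ be the unit Jones vectors with Stokes vectors $\mathbf n_a,\mathbf n_a'$. Any change of the $\mathbf n_a$ is effected by an element of $K$, so it gives a polarization of the same rank. By (A2), $G_0$ acts on polarizations through $g\cdot h(\alpha)=h(g\alpha)$.

**Lemma 1.** *(a) Any two polarizations, of any ranks, have a joint form with $\mathbf n_a'\ne\pm\mathbf n_a$ for all $a$.*

*(b) Two polarizations of equal rank have a joint form with $Z=Z'$.*

*(c) In any joint form, $c^{h'}\cdot h$ is obtained from $h$ by the replacement $p_a\to[1+(c-1)p_a'p_a'^\dagger]p_a$, up to normalization.*

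The identity used for (a) is a Dolan–Grady relation, whose connection with $\mathfrak{sl}_2$ is known from the Onsager algebra [20]. Part (b) is the polysphere theorem [21]. We include direct proofs.

*Proof.* (a) Put $A=h-J$ and $B=h'-J$. Both $\operatorname{ad}A$ and $\operatorname{ad}B$ have eigenvalues in $\{0,\pm1\}$. Split $B=X^\dagger+Y+X$ according to the eigenvalues $-1,0,1$ of $\operatorname{ad}A$, and put $T=[X,X^\dagger]$. The components of degree 0 and 1 of $(\operatorname{ad}B)^3A=(\operatorname{ad}B)A$ give

$$[Y,T]=0,\qquad [Y,[Y,X]]+2[T,X]=X.$$

Write $X=\sum_yX_y$ with $X_y\neq0$ and $[Y,X_y]=yX_y$, where $y$ is real. Then $[T,X_y]=\frac12(1-y^2)X_y$. So $[X_y,X_{y'}^\dagger]$ has the joint weight $\big(y-y',\frac12(y'^2-y^2)\big)$ under $(Y,T)$. For $y\neq y'$ this weight is nonzero and determines the pair $(y,y')$. The sum of all these commutators is $T$, which has weight zero. Hence $[X_y,X_{y'}^\dagger]=0$ for $y\ne y'$. Also $[X_y,X_{y'}]=0$, since $\operatorname{ad}A$ has no eigenvalue 2.

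It follows that $T_y=[X_y,X_y^\dagger]$ satisfies $[T_y,X_y]=\frac12(1-y^2)X_y$. Therefore

$$\langle T_y,T_y\rangle=\tfrac12(1-y^2)\langle X_y,X_y\rangle .$$

Since $\langle A,T_y\rangle=\langle X_y,X_y\rangle\neq0$, we have $T_y\ne0$ and so $|y|<1$.

The elements $E_y=2X_y/\sqrt{1-y^2}$ thus generate commuting $\mathfrak{sl}_2$-triples. Take $\tau_3^y=[E_y,E_y^\dagger]$ and $\tau_1^y+i\tau_2^y=2E_y$. Then (9) holds with

$$\mathbf n_y=(0,0,1),\quad \mathbf n_y'=(\sqrt{1-y^2},0,y),\quad Z=A-\tfrac12\sum_y\tau_3^y,\quad Z'=Y-\tfrac12\sum_y y\,\tau_3^y .$$

(b) Join $h$ to $h'$ by a geodesic of the compact orbit $\mathcal M_r$, with its normal homogeneous metric. This gives $h'=e^{w-w^\dagger}h$ with $w\in\mathfrak k$ and $[h,w]=w$. In the algebra $[\mathfrak k,\mathfrak k]$, graded by $h$, decompose $w=\sum t_aE_a$ along commuting triples. The element $Z=h-J-\frac12\sum[E_a,E_a^\dagger]$ commutes with these triples, and $e^{w-w^\dagger}$ only rotates the $\mathbf n_a$.

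(c) The element $c^{h'}$ is the product of $c^{J+Z'}$ and of elements of the groups $SL_2$ proportional to $1+(c-1)p_a'p_a'^\dagger$. By (A2), an element of $G_0$ fixes $h$ if it preserves $\mathfrak p(J-h)$. This holds for $c^{J+Z'}$ and for the triangular subgroups fixing the lines $\mathbb Cp_a$. Each element of $SL_2$ is a unitary element times such a triangular one, and the unitary element rotates $\mathbf n_a$ as claimed. ∎

If $|p_a^\dagger p_a'|=\cos\varphi$, the replacement in (c) turns $p_a$ through an angle $\delta\in[0,\pi/2]$, whose cosine is the overlap of the old and new unit vectors. In a basis containing $p_a'$ one finds

$$\sin\delta=\frac{|c-1|\sin\varphi\cos\varphi}{\sqrt{|c|^2\cos^2\varphi+\sin^2\varphi}}\le\frac{|c-1|}{|c|+1}, \tag{10}$$

with equality at $\tan^2\varphi=|c|$.

**Theorem 2.** *Write the incoming polarizations $h_1,h_2$ of a two-soliton collision of (3) in joint form. The collision leaves $Z$ and $Z'$ fixed, and in each factor it changes the two Jones vectors by the two-component Manakov rule (7). Each polarization is unchanged if and only if $[h_1,h_2]=0$.*

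*Proof.* Apply Lemma 1(c) to the two steps of (5). In the joint form of Lemma 1(a), $[h_1,h_2]=0$ exactly when there are no factors. If there is a factor, its Jones vectors are neither parallel nor orthogonal, and this remains true after the first step. By (10), both are then turned. ∎

## 3. Soliton collisions in the Fordy–Kulish systems: exact range of energy sharing

### 3.1 Angle between two polarizations

Let $\|x\|$ be the operator norm of $\operatorname{ad}x$ on $\mathfrak g$. For $h$ as in (9), real $\mu$ and real vectors $\mathbf w_a$,

$$\max_a|\mathbf w_a|\le\Big\|\mu Z+\tfrac12\sum_a\mathbf w_a\cdot\boldsymbol\tau^a\Big\|\le\max\big(|\mu|,\max_a|\mathbf w_a|\big). \tag{11}$$

The lower bound follows by restricting to each $\mathfrak{sl}_2$. For the upper bound, scale the right side to 1. The element is then a convex combination of elements $\pm Z+\frac12\sum\pm\mathbf u_a\cdot\boldsymbol\tau^a$ with unit vectors $\mathbf u_a$. Each of these is unitarily conjugate to $\pm(h-J)$ and has norm 1.

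For $h,h'\in\mathcal M_r$, define the angle $d\in[0,\pi/2]$ by $\sin d(h,h')=\frac12\|h-h'\|$. In any joint form with $Z=Z'$, (11) gives

$$d(h,h')=\max_a\varphi_a,\qquad \cos\varphi_a=|p_a^\dagger p_a'|. \tag{12}$$

In the Manakov system, $d=\arccos|p^\dagger p'|$.

**Lemma 2.** *The angle $d$ satisfies the triangle inequality.*

*Proof.* For a unit vector $v\in\mathfrak g$, put $\vartheta_v(h)=\arccos\langle v,[h-J,v]\rangle$. It suffices to show that

$$2d(h,h')=\max_v|\vartheta_v(h)-\vartheta_v(h')|.$$

Let $d=d(h,h')>0$ and use Lemma 1(b). Move each $\mathbf n_a$ to $\mathbf n_a'$ along a great circle at speed $2\varphi_a$. This gives a path $h(u)$, $0\le u\le1$. Put $f(u)=\langle v,[h(u)-J,v]\rangle$.

Since $\dot{\mathbf n}_a\perp\mathbf n_a$, (11) shows that $\|\mu(h-J)+\nu\dot h/(2d)\|\le1$ whenever $\mu^2+\nu^2=1$. Hence $f^2+(\dot f/2d)^2\le1$, and $\arccos f$ changes by at most $2d$.

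For equality, choose $a$ with $\varphi_a=d$, and let $v$ be the normalized raising operator for $\mathbf n_a$. Then $f(0)=1$ and $f(1)=\cos2d$. ∎

### 3.2 Attainable outgoing polarizations

Define

$$\theta_{jl}=\arcsin\frac{2k_{lR}}{|k_j+k_l^*|+|k_j-k_l|},\qquad \Theta_j=\sum_{\substack{l\ne j\\ l\text{ not transparent}}}\theta_{jl}. \tag{13}$$

The bound in (10) equals $\sin\theta_{jl}$ for $c=c_{jl}^{\pm1}$. Since the velocities differ, $\theta_{jl}<\pi/2$.

**Theorem 3.** *Fix the wave numbers, the ranks and $\alpha_j^-$. Let the other incoming solitons vary, and put $h_j^\pm=h(\alpha_j^\pm)$.*

*(i) In every system (3), $d(h_j^-,h_j^+)\le\Theta_j$.*

*(ii) If the non-transparent partners all have rank $r_j$, the attainable $h_j^+$ are exactly the points of the ball $\{h\in\mathcal M_{r_j}:d(h_j^-,h)\le\Theta_j\}$.*

*(iii) For arbitrary ranks, if soliton $j$ is not transparent, $d(h_j^-,h_j^+)$ takes every value in $[0,\min(\Theta_j,\pi/2)]$.*

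*Proof.* (i) In (6), a transparent partner leaves the polarization fixed. For any other partner $l$, put the current polarization and $\hat h_l$ in joint form. By Lemma 1(c), (10) and (12), that factor moves the polarization by at most $\theta_{jl}$. Lemma 2 adds these bounds.

(ii) First consider a single Jones vector. As the partner varies, $\delta$ in (10) takes every value in $[0,\theta_{jl}]$. Rotation about the vector's own Stokes axis then shows that every point within the angle $\theta_{jl}$ is reached.

Now let $d(h_j^-,h)\le\Theta_j$, and put $h_j^-$ and $h$ in joint form with $Z=Z'$. By (12), every $\varphi_a\le\Theta_j$. Divide each of the corresponding arcs into successive pieces of angle at most $\theta_{jl}$, in the order of the factors of (6). Choose $\hat h_l$ with the same $Z$, and with Jones vectors that produce these steps. It has rank $r_j$, and Theorem 1(iii) realizes all the choices together.

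(iii) The centre of $\mathfrak k$ is $\mathbb CJ$, and $[h(\alpha),e_i]=2e_i$. So a non-transparent polarization is not central.

There is one simple ideal of $\mathfrak k$ in which all non-transparent polarizations have a nonzero component. This is clear if $[\mathfrak k,\mathfrak k]$ is simple. Otherwise, by the list in Sec. 1, $V$ consists of $p\times n$ matrices with $2\le p\le n$, and we take the ideal $\mathfrak{sl}_n$. The component there is, up to sign, the traceless part of a projector of rank $r$. It vanishes only for $r=p=n$, which is the transparent case.

Choose a Weyl chamber of $\mathfrak k$ containing $h_j^-$, and take the representative of each non-transparent $\mathcal M_{r_l}$ in this chamber. On each of these elements the highest root of the ideal is a positive integer not exceeding 1, so it equals 1. They are therefore in joint form with a single factor, the $\mathfrak{sl}_2$ of that root. Varying the partners in this factor, the argument of (ii) moves the Jones vector of soliton $j$ through any angle up to $\min(\Theta_j,\pi/2)$. ∎

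For the Manakov system with $m\geq2$, write the energy fraction of soliton $j$ in a given component as $\sin^2\psi$, with $0\le\psi\le\pi/2$. By Theorem 3(ii), the exact type-I range is

$$|\psi^+-\psi^-|\le\Theta_j .$$

A soliton can therefore be moved entirely from one component to another if and only if $\Theta_j\ge\pi/2$. One partner never suffices.

## 4. Soliton collisions in the mixed-ICNLS system: saturation of type-II energy sharing

Put $(x,y)=\sum\sigma_ix_i^*y_i$. The one-soliton solution of (1) is

$$s(k,\alpha)=\frac{2k_R\alpha e^\eta}{1+(\alpha,\alpha)e^{2\eta_R}},$$

and it is bright when $(\alpha,\alpha)>0$. Its polarization acts as $h(\alpha)=1+\alpha(\alpha,\cdot)/(\alpha,\alpha)$.

For $\sigma=(1,-1,\dots,-1)$ with $m\ge2$, the positive directions form a complex hyperbolic space, with distance $D$ given by

$$\cosh D(\alpha,\beta)=\frac{|(\alpha,\beta)|}{\sqrt{(\alpha,\alpha)(\beta,\beta)}}.$$

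Regard soliton $N$ as a signal which is overtaken by the pumps $N-1,\dots,1$.

**Theorem 4.** *For any signs $\sigma_i$, parts (i) and (ii) of Theorem 1 hold for (1) whenever all $(\alpha_j^-,\alpha_j^-)>0$. For $\sigma=(1,-1,\dots,-1)$,*

$$\tanh D(\alpha_N^+,\alpha_1^-)<\frac{|k_N-k_1|}{|k_N+k_1^*|}. \tag{14}$$

*If $N\ge3$, every direction satisfying (14) is attained, for any prescribed $\alpha_1^-$ and $\alpha_N^-$.*

*Proof.* Take $\mathfrak g=\mathfrak{sl}_{m+1}$. Extend the form to $\mathbb C^{m+1}$ with one more plus sign, and let $\dagger$ be its adjoint. Up to a multiple of the identity, $-H[x]$ is the orthogonal projector $P$ on the line through $(x,1)$. Up to a scalar, $b^H=1-P+b^{-1}P$.

The holomorphy statement of Appendix B is now immediate, because the only possibly singular term is $b(1-P')FP$. So Appendix B and Sec. 2.2 apply, provided that all the successively dressed vectors have positive norm.

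We check this by the classical Schur algorithm [22]. Given vectors $y_j$, form the Pick matrix $C_{jl}=(y_j,y_l)/(k_j^*+k_l)$. Dressing by $y_1$ sends $y_l$ to $y_l-y_1C_{1l}/C_{11}$, and it sends $C$ to the Schur complement $C_{jl}-C_{j1}C_{1l}/C_{11}$. Thus all the successive norms are positive if and only if $C>0$, whatever the order.

For $y_j=\alpha_j$ the successive vectors are multiples of the $\alpha_j^-$. Their Pick matrix $C^0$ is therefore positive definite. For $y_j=(u_j\alpha_j,v_j)$ with $(u_j,v_j)\ne(0,0)$,

$$C_{jl}=u_j^*C^0_{jl}u_l+\frac{v_j^*v_l}{k_j^*+k_l}.$$

This is positive definite, since the Cauchy matrix $1/(k_j^*+k_l)$ is. Hence $q$ is a smooth function of the points $[u_j:v_j]$ on the compact space $(\mathbb{CP}^1)^N$, as Sec. 2.2 requires.

By (6),

$$\alpha_N^+=c_{N1}^{h(\alpha_1^-)}\cdots c_{N,N-1}^{h(\alpha_{N-1}^-)}\alpha_N^- .$$

In unit-ball coordinates $w$ centred at $\beta$, one has $|w|=\tanh D$, and $c^{h(\beta)}$ acts by $w\mapsto w/c$. So the leftmost factor maps the whole space onto the ball (14).

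For attainability, take pumps $3,\dots,N-1$ parallel to the signal. The displacement caused by pump 2 is a continuous function of that pump, and it vanishes when the pump is parallel to the signal. It tends to infinity as the pump recedes, because the signal ends within a fixed distance of the pump. The isometries fixing the signal are transitive on the spheres around it. Hence pump 2 can send the signal to any point, and pump 1 then sends it to any point of the ball. ∎

The peak amplitude in the focusing component is $k_R\cosh\xi$, where $\xi$ is the distance from the first coordinate axis. For $N\ge3$ the exact type-II range is therefore

$$\xi_N^+\ge0,\qquad |\xi_N^+-\xi_1^-|<\operatorname{artanh}|c_{N1}|^{-1}.$$

The last pump alone limits the output, however many pumps precede it and however strong they are.

## 5. Soliton collisions in the m-CCNLS equations: type-III and type-IV ranges

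Let $m\ge3$. For system (2),

$$[[x,y^\dagger],w]=(y^\dagger x)w+(y^\dagger w)x-(x^Tw)y^*.$$

There are two kinds of soliton.

* An incoherently coupled soliton (ICS) has rank one. Here $\alpha=ap$ with $p^Tp=0$ and $|p|=1$, and $h=J+S(p)$ with $S(p)=pp^\dagger-p^*p^T$.
* A coherently coupled soliton (CCS) has rank two. Here $\alpha=e^{i\phi}(a_1p+a_2p^*)$ with $a_1\ge a_2>0$, and $h=2J$.

Thus a CCS is transparent. An ICS acts, up to a scalar, by the complex orthogonal matrix

$$c^{S(p)}=1+(c-1)pp^\dagger+(c^{-1}-1)p^*p^T.$$

For $N=2$ and $c=c_{12}^{-1}$, this produces the vector $\alpha_1\kappa_{22}-\alpha_2\kappa_{12}+\alpha_2^*\Omega$ in the transition amplitudes of [1], up to a scalar. Below, the partners are any mixture of CCSs and ICSs.

### (i) Collisions of a CCS: type-III energy sharing

By (4), a CCS consists of two sech pulses at distance $\rho/k_R$, where $\rho=\ln(a_1/a_2)$. This number determines whether the profile is single-humped, flat-topped or double-humped in a given direction of $V$.

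**Corollary 1.** *Let soliton $j$ be a CCS, and let $L=2\sum\ln|c_{jl}|$, summed over the ICS partners. The attainable values of $\rho^+$ are exactly $[\max(0,\rho^--L),\ \rho^-+L]$.*

*Proof.* Note that $c^{-S(p)}=c^{S(p^*)}$. By Theorem 1(ii) and (iii), it is enough to treat one factor $c^S$ with $|c|>1$.

For a unit isotropic vector $p'$,

$$|p'^\dagger p|+|p'^\dagger p^*|=\max_u\big|p'^\dagger(e^{iu}p+e^{-iu}p^*)\big|\le1,$$

because the vector in parentheses is real and has length $\sqrt2$. Hence $a_1=\max_{p'}|p'^\dagger\alpha|$. The adjoints of $c^{\pm S}$ preserve isotropy and have norm $|c|$, so $\ln a_1$ changes by at most $\ln|c|$. Since $2a_1a_2=|\alpha^T\alpha|$ is invariant, $\rho$ changes by at most $2\ln|c|$.

The partners $p$ and $p^*$ give the values $\rho+2\ln|c|$ and $\big|\rho-2\ln|c|\big|$. The set of partners is connected. So it remains only to reach the value 0 when $\rho<2\ln|c|$.

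Start instead from a real $\alpha$, for which $\rho=0$. A partner orthogonal to it gives 0, and a partner whose real plane contains it gives $2\ln|c|$. Some partner therefore gives the prescribed $\rho$. Invert that factor, and use the fact that all CCSs with equal $\rho$ are related by $SO(m)$ and scalars. ∎

### (ii) Collisions of an ICS: type-IV energy sharing

The energy fraction of an ICS in component $i$ is $|p_i|^2=\frac12\sin^2\psi$. Here $\psi\in[0,\pi/2]$ is the angle between the $i$-th axis and the orthogonal complement of the plane spanned by $\operatorname{Re}p$ and $\operatorname{Im}p$.

**Corollary 2.** *Let soliton $j$ be an ICS, so that $\Theta_j$ is summed over the other ICSs. The attainable values of $\psi^+\in[0,\pi/2]$ are exactly those with $|\psi^+-\psi^-|\le2\Theta_j$.*

*Proof.* Put $d=d(h_j^-,h_j^+)$. By Lemma 1(b) and (12), $h_j^+=e^Wh_j^-$, where $W=\frac i2\sum\mathbf w_a\cdot\boldsymbol\tau^a$ and $|\mathbf w_a|\le2d$. On $V$, $W$ is a real antisymmetric matrix, of norm at most $2d$ by (11). So $e^W$ turns no direction by more than $2d$, and $|\psi^+-\psi^-|\le2d\le2\Theta_j$.

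Conversely, take a real three-dimensional space containing the plane and the axis. Its rotation algebra is a single factor in (9), and the Stokes vector is the normal to the plane. Turning this normal towards or away from the axis reaches any $\psi^+$, with $d=\frac12|\psi^+-\psi^-|$. Theorem 3(ii) completes the proof. ∎

An ICS absent from a component can thus acquire the largest possible share, one half, if and only if $\Theta_j\ge\pi/4$. Unlike in the Manakov system, one partner can suffice. For soliton 1 in a collision of two ICSs, the exact condition is

$$|k_1+k_2^*|+|k_1-k_2|\le2\sqrt2\,k_{2R}.$$

The wave numbers $k_1=1.5+i$ and $k_2=2-i$ used in [1] give $\sin\theta_{12}=8/(\sqrt{65}+\sqrt{17})<1/\sqrt2$. For these, no choice of amplitudes switches soliton 1 completely.

Theorem 2 also completes the elasticity condition of [1]. The matrices $S(p_1)$ and $S(p_2)$ commute exactly when their real planes coincide or are orthogonal. So two ICSs keep their polarizations if and only if $p_2\propto p_1$, or $p_2\propto p_1^*$, or $p_1^\dagger p_2=p_1^Tp_2=0$.

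## 6. Conclusion

The rule (5) governs collisions of any number of bright solitons in all focusing Fordy–Kulish systems and in the mixed-ICNLS system. In the focusing systems it acts on polarizations through commuting Manakov collisions, and the largest change of polarization is $\min(\Theta_j,\pi/2)$ for every non-transparent soliton. We obtained exact $N$-soliton ranges for the component energy in types I and IV, the amplified amplitude in type II, and the pulse separation in type III.

These results concern exact multisoliton solutions with distinct velocities. When the non-transparent solitons have unequal ranks, we have found the attainable angles but not the whole attainable set. The range of the component energies of a CCS is also left open.

## Appendix A. Bright one-soliton solution of system (3)

Let $\mathcal O$ be the orbit of $J$ under the unitary part of $G$. For $H\in\mathcal O$, let $\mathfrak p(H)$ be the sum of the eigenspaces of $\operatorname{ad}H$ for $0$ and $-1$. This identifies $\mathcal O$ with a compact flag manifold. The group $G$ acts smoothly on it by $\mathfrak p(g\circ H)=g\,\mathfrak p(H)$, and unitary elements act by conjugation.

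For $x\in V$, put $H[x]=e^x\circ J$. If $x=\sum x_ie_i$ with $x_i>0$, then $J-\frac12\sum[e_i,e_i^\dagger]$ commutes with all the triples. A $2\times2$ calculation in each triple gives

$$H[x]=J-\sum_i\frac{x_i^2[e_i,e_i^\dagger]+x_i(e_i+e_i^\dagger)}{1+x_i^2}. \tag{A1}$$

Thus $H[\alpha e^\eta]$ tends to $J$ as $\eta_R\to-\infty$ and to $J-h(\alpha)$ as $\eta_R\to+\infty$, with error $O(e^{-|\eta_R|})$. In particular $J-h(\alpha)\in\mathcal O$, so $\operatorname{ad}(h-J)$ has eigenvalues in $\{0,\pm1\}$.

An element $g\in G_0$ fixes $J$ and satisfies $ge^xg^{-1}=e^{gx}$. Taking the limit above, we obtain

$$g\circ H[x]=H[gx],\qquad g\circ(J-h(\alpha))=J-h(g\alpha). \tag{A2}$$

The $V$-component of $-2k_RH[\alpha e^\eta]$ is (4), which is the case $N=1$ of Appendix B.

## Appendix B. Bright N-soliton solution of system (3)

Given $X_1,\dots,X_N\in\mathcal O$, define recursively

$$\chi_0=1,\qquad H_j=\chi_{j-1}(k_j)\circ X_j,\qquad \chi_j=b_j^{H_j}\chi_{j-1},\qquad q=-2\sum_jk_{jR}(H_j)_V, \tag{B1}$$

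and put $\chi=\chi_N$. Every factor equals 1 at $\lambda=\infty$ and satisfies $u(-\lambda^*)^\dagger=u(\lambda)^{-1}$.

*Holomorphy.* Let $F(\lambda)\in G$ be holomorphic near $k_j$, and let $H'=F(k_j)\circ H$. Then $b_j^{H'}Fb_j^{-H}$ is holomorphic near $k_j$.

To see this, multiply $F$ by a constant unitary element so that $H'=H$. Near $k_j$ there is a Gauss decomposition $F=e^{x(\lambda)}g(\lambda)e^{y(\lambda)}$. Here $x$ and $y$ lie in the eigenspaces $1$ and $-1$ of $\operatorname{ad}H$, $g$ fixes $H$, and $x(k_j)=0$. The conjugated product is $e^{b_jx}g\,e^{y/b_j}$, which is holomorphic because $b_j$ has a simple pole.

*Independence of the order.* It follows that $\chi b_j^{-X_j}$ is holomorphic at $k_j$, and by symmetry at $-k_j^*$. If $\tilde\chi$ is built in another order, then $\tilde\chi\chi^{-1}$ is holomorphic on the whole sphere, so it equals 1. Write

$$\chi=\exp\big(Y_1/\lambda+Y_2/\lambda^2+\cdots\big).$$

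Then $Y_1=2\sum k_{jR}H_j$, so $q$ is also independent of the order.

*The equation.* Let $\Psi_0=e^{(\lambda t+i\lambda^2z)J}$ and $X_j=H[\beta_je^{\eta_j}]=\Psi_0(k_j)\circ H[\beta_j]$, with constant $\beta_j\in V$. Put $\Psi=\chi\Psi_0$. The holomorphy statement with $F=\chi_{j-1}\Psi_0$ shows that $\Psi b_j^{-H[\beta_j]}$ is holomorphic at $k_j$ and $-k_j^*$.

The right-hand factor does not depend on $t$ or $z$. So $\Psi_t\Psi^{-1}$ and $\Psi_z\Psi^{-1}$ have no finite poles. Expansion at infinity gives

$$\Psi_t\Psi^{-1}=\lambda J+Q,\qquad \Psi_z\Psi^{-1}=i(\lambda^2J+\lambda Q+R),$$

where $Q=[Y_1,J]=q-q^\dagger$ and $R=[Y_2,J]+\frac12[Y_1,Q]$. The $\mathfrak k$-component of $R$ is $[q,q^\dagger]$.

The compatibility of the two equations gives $[J,R]=Q_t$ and $Q_z-iR_t+i[Q,R]=0$. The first relation yields $R=q_t+q_t^\dagger+[q,q^\dagger]$. The $V$-component of the second is then (3).
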